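# Counting homoclinic strips: a short proof of the Barge–Sanjurjo criterion for dissonant points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Sanjurjo proved that an isolated non-saddle continuum $K$ of a flow on a closed orientable surface has no dissonant points if and only if $K$ and its region of influence $I$ have the same Euler characteristic. We give a short proof from the definitions, valid on every surface. It yields an exact formula: $\chi(K)-\chi(I)$ is the number of strips of homoclinic orbits. The proof uses no isolating blocks, smoothing, shape theory, Conley index or classification of surfaces. We also give direct proofs of two companion theorems from the same paper.

## 1. The theorem and earlier proofs

Let $(x,t)\mapsto xt$ be a continuous flow on a locally compact metric space $M$, and let $K\neq\emptyset$ be a compact invariant set.

- $K$ is *isolated* if it is the largest invariant subset of some compact neighbourhood $N$, called an *isolating neighbourhood*.
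- $K$ is *non-saddle* if, for each neighbourhood $N$ of $K$, every point close enough to $K$ has its forward or its backward semi-orbit in $N$.

Put $X=M\setminus K$ and
$$A=\{x\in X: xt\to K \text{ as } t\to+\infty\},\qquad R=\{x\in X: xt\to K \text{ as } t\to-\infty\}.$$
By local compactness, $xt\to K$ means that the corresponding limit set is a nonempty subset of $K$. The set of *homoclinic points* and the *region of influence* are
$$H=A\cap R,\qquad I=K\cup A\cup R.$$

Let $J^\pm(x)$ be the set of limits of sequences $x_nt_n$ with $x_n\to x$ and $t_n\to\pm\infty$. Let $J^*(x)$ be the set of limits of pairs $(x_nt_n,x_ns_n)$ with $x_n\to x$, $t_n\to+\infty$ and $s_n\to-\infty$. Following [BS], a point $x$ is *dissonant* if one of the following holds:

- $x\in R\setminus A$ and $J^+(x)$ meets $K$;
- $x\in A\setminus R$ and $J^-(x)$ meets $K$;
- $x\notin I$ and $J^*(x)$ meets $K\times K$.

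On a surface $M$ we use coefficients $\Lambda=\mathbb Z$ if $M$ is orientable, and $\Lambda=\mathbb Z/2$ otherwise. A space or pair has *finite type* if its total homology is finitely generated. Its cohomology is then finitely generated too. The number $\chi(K)$ is computed with Čech cohomology.

A *homoclinic strip* is a component of $H$ whose space of orbits is not compact. Let $\sigma\in\{0,1,\dots,\infty\}$ be the number of homoclinic strips.

**Theorem 1.** *Let $K$ be an isolated non-saddle set of a continuous flow on a 2-manifold without boundary.*

1. *$K$ has no dissonant points if and only if $\sigma=0$.*
2. *$I$ has finite type if and only if $\sigma<\infty$, and in that case*
$$\chi(K)-\chi(I)=\sigma .$$

*Consequently, $K$ has no dissonant points if and only if $I$ has finite type and $\chi(I)=\chi(K)$.*

**Earlier proofs.** For a continuum in a closed orientable surface, the last sentence is Theorem 32 of Barge and Sanjurjo [BS]. It is their topological characterization of the existence of dissonant points, and we regard it as their main theorem. Their proof uses:

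- Gutiérrez's smoothing theorem and Conley–Easton isolating blocks;
- parallelizability theorems for stable and unstable attractors;
- a shape equivalence;
- Richards's classification of open surfaces, followed by a geometric case analysis of the components of $I\setminus K$.

Barge, Sánchez-Gabites and Sanjurjo [BSS] extended the criterion to possibly disconnected $K$ in any 2-manifold. This is the strongest version I know. They deduce it from their theory of $W$-sets, which rests on isolating blocks and the Conley index.

**What is new.** We cover $I\setminus K$ by the two sets $A$ and $R$ instead of studying its components. The components can be complicated, but one integral shows that each of $A$ and $R$ is always the product of a compact space and a line. The Mayer–Vietoris sequence then gives both implications at once, in the generality of [BSS]. To my knowledge the formula in part 2 is also new. The proof, in Sections 2 and 3, quotes no theorem of dynamics.

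Section 4 is not needed for Theorem 1. It reproves Theorems 25 and 35 of [BS], on phase spaces with $H^1=0$ and on planar flows. The other results of [BS], such as the robustness theorem, are not treated here.

## 2. The dynamics

In this section $M$ is any locally compact metric space, and $K$ is isolated and non-saddle. Fix an isolating neighbourhood $N$ and consider the compact sets
$$N^+=\{x: x[0,\infty)\subset N\},\qquad N^-=\{x: x(-\infty,0]\subset N\}.$$
Isolation gives $N^+\cap N^-=K$. Since $K$ is non-saddle, there is an open set $V$ with
$$K\subset V\subset N^+\cup N^-.$$

As $t\to+\infty$, the compact sets $N_t=N^+t\cup N^-(-t)$ decrease to $K$, again by isolation. Hence $N^+\setminus K\subset A$ and $N^-\setminus K\subset R$. Also, each $x\in X$ has a neighbourhood $W=M\setminus N_T$, for some $T$, and then
$$W(-t)\cap N^+=\emptyset=Wt\cap N^-\qquad\text{for all }t\ge T. \tag{1}$$
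In particular,
$$x\in A\ \Longrightarrow\ xt\in V\setminus N^-\subset\operatorname{int}N^+\quad\text{for all large }t. \tag{2}$$
The same holds for $R$ with time reversed.

**Lemma 1.** *The sets $A$, $R$ and $I$ are open. There is a compact set $S\subset A$ such that the flow map $S\times\mathbb R\to A$ is a homeomorphism, and likewise for $R$.*

*Proof.* We use the classical device of integrating along orbits (see [W], [BhS]). Let $g:M\to[0,1]$ be continuous and positive exactly on $\operatorname{int}N^+$. For $x\in X$ put
$$a(x)=\int_{-\infty}^{\infty}e^{-t}g(xt)\,dt .$$
By (1), the integrand vanishes for very negative $t$, locally uniformly in $x$. So $a$ is finite and continuous, and $a(xs)=e^sa(x)$.

If $a(x)>0$, the orbit of $x$ meets $N^+$, so $x\in A$. The converse follows from (2). Thus $A=\{a>0\}$ is open. With $S=\{a=1\}$, the flow map $S\times\mathbb R\to A$ has the continuous inverse
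$$x\mapsto\bigl(x(-\log a(x)),\ \log a(x)\bigr).$$

By (1) and (2), each orbit in $A$ has a first point in $N^+$, and that point must lie in $\partial N$. So the projection $A\to S$ maps the compact set $N^+\cap\partial N$ onto $S$, and $S$ is compact.

Reversing time gives the claims for $R$. Finally, $I=V\cup A\cup R$ is open. ∎

Put $U=S\cap H$. This is an open subset of $S$, and $H\cong U\times\mathbb R$. The first assertion of the next lemma is [BS, Proposition 16], which we reprove.

**Lemma 2.** *The set of dissonant points is $\overline H\setminus(H\cup K)$. It is empty if and only if $U$ is compact.*

*Proof.* Let $x_n\to x\in X$. Suppose $t_n\to+\infty$ and $x_nt_n$ converges to a point of $K$. Then (1) gives $x_nt_n\in V\setminus N^-$, and so $x_n\in A$, for large $n$. Conversely, if all $x_n\in A$, such times $t_n$ exist along a subsequence. The same holds for $R$ in negative time.

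Therefore, for $x\in X$, the conditions on $J^+$, $J^-$ and $J^*$ in the definition of a dissonant point say respectively that $x\in\overline A$, $x\in\overline R$ and $x\in\overline H$. Since $A$ and $R$ are open, $R\cap\overline A=R\cap\overline H$ and $A\cap\overline R=A\cap\overline H$. This proves the first assertion.

If there are no dissonant points, then $U=S\cap\overline H$ is compact. Conversely, let $U$ be compact. By (2) and compactness, there is $T\ge0$ with $UT\subset N^+$ and $U(-T)\subset N^-$. For every $t\ge0$, the set $H$ then lies in the compact set $U[-T-t,T+t]\cup N_t$. Hence $\overline H\subset H\cup N_t$ for all $t\geq 0$, and so $\overline H\subset H\cup K$. ∎

## 3. Proof of Theorem 1

Now $M$ is a surface. Besides the usual exact sequences, we use three textbook isomorphisms (see [Sp, Chapter 6] and [Br]). Here $W\subset M$ is open, $C\subset W$ is compact, $Y$ is locally compact Hausdorff, and $H_c^*$ is Čech cohomology with compact supports.

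- Poincaré duality: $H_k(W)\cong H_c^{2-k}(W)$.
- Alexander duality: $H_k(W,W\setminus C)\cong\check H^{2-k}(C)$.
- Suspension: $H_c^{j+1}(Y\times\mathbb R)\cong H_c^j(Y)$.

**Part 1.** The components of the open sets $A\cong S\times\mathbb R$ and $H\cong U\times\mathbb R$ are open. So the components of $S$ and of $U$ are open in $S$, and the compact space $S$ has only finitely many components.

A compact component of $U$ is open and closed in $S$, so it is one of these finitely many components. The other components of $U$ correspond to the homoclinic strips. Hence $U$ is compact if and only if $\sigma=0$, and Lemma 2 gives part 1.

**Part 2.** By Lemma 1, each component $W$ of $A$, $R$ or $H$ is a product $Y\times\mathbb R$. Its orbit space $Y$ is connected and locally compact. We have
$$H_k(W)\cong H_c^{2-k}(Y\times\mathbb R)\cong H_c^{1-k}(Y).$$
So $H_k(W)=0$ for $k\ge2$, and $H_1(W)$ is the group of locally constant functions $Y\to\Lambda$ with compact support. Thus **$W$ has the homology of a circle if $Y$ is compact, and of a point otherwise.**

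It follows that $A$ and $R$ have finite type, with $\chi(A)=\chi(R)=0$. It also follows that $H$ has finite type exactly when $\sigma<\infty$, and then $\chi(H)=\sigma$. By the Mayer–Vietoris sequence, $I\setminus K=A\cup R$ has finite type exactly when $\sigma<\infty$, and then
$$\chi(I\setminus K)=\chi(A)+\chi(R)-\chi(H)=-\sigma .$$

By Alexander duality, $H_k(I,I\setminus K)\cong\check H^{2-k}(K)$. These groups are finitely generated, as we check below. The exact sequence of the pair now shows that $I$ has finite type exactly when $\sigma<\infty$, and then
$$\chi(I)=\chi(I,I\setminus K)+\chi(I\setminus K)=\chi(K)-\sigma .$$

**Finite generation of $\check H^*(K)$.** This is known [GMRS] and is implicit in the notation $\chi(K)$, but here is a direct proof. We show that the boundary map
$$\partial:H_k(M,X)\to H_{k-1}(X)$$
has finitely generated image and kernel.

By excision, $\partial$ factors through $H_{k-1}(V\setminus K)$. The set $V\setminus K$ is the disjoint union of the open sets $V\setminus N^-\subset A$ and $V\setminus N^+\subset R$. So $\partial$ factors through the finitely generated group $H_{k-1}(A)\oplus H_{k-1}(R)$.

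The kernel of $\partial$ is the image of $H_k(M)$, which is finitely generated if $M$ is closed. In general, take a compact polyhedron $P$ with $K\subset P\subset M$. The map $H_k(M)\to H_k(M,X)$ factors through the finitely generated group $H_k(M,M\setminus P)\cong H^{2-k}(P)$.

Hence $\check H^{2-k}(K)\cong H_k(M,X)$ is finitely generated. This completes the proof of Theorem 1. ∎

**Example.** Let $F\subset S^1$ be closed and nonempty. On the torus take $\dot\theta=f(\theta,y)$, $\dot y=0$, where $f\ge0$ is smooth and vanishes exactly on $K=\{0\}\times S^1$ and on $\{\pi\}\times F$. Then $I$ is the complement of $\{\pi\}\times F$, and the strips correspond to the components of $S^1\setminus F$. So every value of $\sigma$ occurs, including $\infty$. The case where $F$ is a point is [BS, Example 13].

## 4. Two companion theorems

### 4.1. Phase spaces with trivial first cohomology

The following is [BS, Theorem 25], in the more general form due to Barge [B]. The argument is close in spirit to his, but needs neither the existence of isolating blocks nor a shape equivalence. Blocks appear only in the statement of part 3. There we use just one of their defining properties: each boundary point leaves the block immediately in forward or in backward time.

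**Theorem 2.** *Let $M$ be a connected manifold, or more generally a connected locally compact ANR. Let $K$ be an isolated non-saddle continuum. Suppose that $H^1(M)=0$, or only that $\check H^1(M)\to\check H^1(K)$ is injective, with coefficients $\mathbb Z$ or $\mathbb Z/2$.*

1. *There are no homoclinic points and no dissonant points.*
2. *Each component $C$ of $X$ is locally attracted or locally repelled: $C\cap I\subset A$ or $C\cap I\subset R$.*
3. *If $N=N^+\cup N^-$ is an isolating block, each component of $X$ contains exactly one component of $\partial N$.*
4. *If $M=I=\mathbb R^n$ with $n\ge2$, then $K$ is a stable global attractor or a negatively stable global repeller.*

*Proof.* Let $W\supset K$ be open and connected. In the Mayer–Vietoris sequence
$$H^0(W)\oplus H^0(X)\to H^0(W\setminus K)\to H^1(M)\to H^1(W)\oplus H^1(X)$$
the last map is injective by hypothesis, so the first is onto. Thus every locally constant function on $W\setminus K$ extends to one on $X$. Therefore
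$$\text{distinct components of }W\setminus K\text{ lie in distinct components of }X. \tag{3}$$

We may take $V$ connected. A homoclinic orbit would join, within $X$, the two open sets $V\setminus N^+$ and $V\setminus N^-$ that partition $V\setminus K$. So (3) gives $H=\emptyset$, and Lemma 2 gives part 1.

Next apply (3) to $W=I$, which is connected because the closure of each of its orbits meets $K$. Every component of $X$ has a boundary point in $K$, so it meets $I$. It therefore contains exactly one component of $I\setminus K=A\sqcup R$. This gives part 2.

If $N$ is a block, each point of $N^+\cap\partial N$ leaves $N$ immediately in backward time. It is therefore the first point of its orbit in $N^+$. So the projection $N^+\cap\partial N\to S$ is a continuous bijection of compact spaces, hence a homeomorphism. The same holds for $N^-\cap\partial N$ and $R$. Thus each component of $A\sqcup R$ contains exactly one component of $\partial N$, which gives part 3.

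For part 4, let $x\in A$. Its negative limit set misses $A$, because $a(xt)\to0$ as $t\to-\infty$. It misses $R\cup V$, by (1) and because $H=\emptyset$. So it is empty, and the orbit of $x$ is unbounded. The same holds for orbits in $R$. Hence $X$ has no bounded component and is connected, so $A$ or $R$ is empty.

If $R=\emptyset$, then $V\subset N^+$, and the sets $N^+t$ form a basis of positively invariant neighbourhoods of $K$. So $K$ is a stable global attractor. The other case is symmetric. ∎

### 4.2. Planar flows

The next result is [BS, Theorem 35]. It extends a theorem of Morón, Sánchez-Gabites and Sanjurjo [MSS] on globally attracting continua. Here $K$ is not assumed to be non-saddle. The proof in [BS] uses smoothing, a shrinking sequence of isolating blocks, and their Theorem 25. The proof below uses none of these.

**Theorem 3.** *Let $K$ be an isolated invariant continuum of a continuous flow on $\mathbb R^2$, with $I=\mathbb R^2$. Then $K$ is a stable global attractor or a negatively stable global repeller. In particular, it is non-saddle.*

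We use the Jordan curve theorem and two other classical facts.

- Each component of the complement of a continuum in $S^2$ is homeomorphic to the plane.
- Each non-fixed point of a continuous planar flow is an inner point of a *transversal* ([W], [H]). This is an arc $T$ such that the flow map is injective on $T\times[-\varepsilon,\varepsilon]$ for some $\varepsilon>0$.

By invariance of domain, the box $T[-\varepsilon,\varepsilon]$ is a neighbourhood of each inner point of $T$. The next lemma is Bendixson's familiar trapping argument.

**Lemma 3.** *For a flow on a sphere, let a Jordan curve $J$ consist of a transversal $T$ and a complementary arc contained in finitely many orbits. Then one closed region bounded by $J$ is positively invariant, and the other is negatively invariant.*

*Proof.* Take a compact subarc $T'$ of $T$ that avoids the endpoints. For small $\delta$, the box $T'[-\delta,\delta]$ meets $J$ only in $T'$. Its two halves lie on opposite sides of $J$, since each side has boundary $J$. As $T'$ is arbitrary, all inner points of $T$ are crossed in the same direction.

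All but finitely many orbits meet $J$ only at such points, so they can cross $J$ only in that direction. Their union is dense by Baire's theorem, and the lemma follows by continuity. ∎

*Proof of Theorem 3.* Since $I=\mathbb R^2$, every nonempty compact invariant subset of the plane meets $K$. In particular, $X$ contains no fixed or periodic points.

**Step 1: no orbit in $X$ is bounded.** Suppose that $x_0\in X$ has a bounded orbit. Let $\Omega$ be its component in $(\mathbb R^2\cup\{\infty\})\setminus K$. The one-point compactification $\Sigma=\Omega\cup\{o\}$ is a sphere. The flow extends to $\Sigma$, fixing $o$, and fixing $\infty$ if $\infty\in\Omega$.

Let $x\in\Omega\cap X$ have a bounded orbit. Both of its limit sets in the plane meet $K$, so both of its limit sets in $\Sigma$ contain $o$. The orbit meets each transversal in $X$ at most once. Indeed, two consecutive intersections would give a curve $J$ as in Lemma 3, with $o\notin J$. The two limit sets would lie in the two different closed regions, forcing $o\in J$.

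A limit point in $X$ would produce repeated intersections with a transversal. So both limit sets in $\Sigma$ equal $\{o\}$, and $J_x=x\mathbb R\cup\{o\}$ is a Jordan curve.

Choose $p\in\Sigma\setminus J_{x_0}$, taking $p=\infty$ if $\infty\in\Omega$. Whenever $p\notin J_x$, let $D_x$ be the closed region bounded by $J_x$ that misses $p$. It is invariant. So every $y\in D_x\setminus\{o\}$ has a bounded orbit and satisfies $D_y\subset D_x$. The inclusion is strict if $y\notin J_x$.

Let $N$ isolate $K$. No orbit of $X$ lies in $N$, so every $D_x$ meets the compact set $\Omega\setminus\operatorname{int}N$. The members of a maximal chain of regions $D_x$ therefore have a common point $y\ne o$. For $z\in D_y\setminus J_y$, the region $D_z$ is strictly smaller than every member of the chain. This is a contradiction.

**Step 2: $A$ or $R$ is empty.** By Step 1, $X$ has no bounded component and no homoclinic orbit. So $X=A\sqcup R$ is connected. We work in the sphere $\Sigma=X\cup\{\infty,o\}$ constructed as above.

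Suppose that $A$ and $R$ are both nonempty. Some point of $X$ lies in the closure of both, so a transversal $T\subset X$ through it meets both. Let $x$ be the first point in $T$ of an orbit in $R$, and let $y$ be the last point in $T$ of an orbit in $A$. Writing $[x,y]$ for the subarc of $T$ between them,
$$J=\{o\}\cup x(-\infty,0]\cup[x,y]\cup y[0,\infty)$$
is a Jordan curve. By Lemma 3, the closed region bounded by $J$ that misses $\infty$ is positively or negatively invariant. It therefore contains the whole orbit of $x$ or of $y$, contrary to Step 1.

**Step 3: stability.** Reversing time if necessary, assume $R=\emptyset$. Then $K$ attracts every point. If $K$ were not stable, there would be an isolating neighbourhood $N$, points $x_n\to K$ and times $t_n$ with $x_n[0,t_n]\subset N$ and $x_nt_n\in\partial N$. Invariance of $K$ forces $t_n\to\infty$. Any limit point of $x_nt_n$ then lies in $N^-\setminus K$. By isolation this set is contained in $R=\emptyset$, a contradiction. ∎
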